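# A square-root law for cooperation on regular graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Prisoner's Dilemma with noisy imitation on graphs where every player has $z$ neighbors. The largest temptation at which such a graph can maintain cooperation in the zero noise limit is shown to be $\sqrt z+O(1)$. Below this value we construct periodic graphs on which the two strategies coexist at all low noise levels. Above it, cooperators die out on every finite regular graph within a time whose exponential order does not depend on the size. Beyond $5\sqrt z$, coexistence is impossible at any noise level, also in the large population limit. The constructions disprove the conjecture that cooperation at vanishing noise requires percolating triangles. There are counterexamples for every temptation $b>1$, and bipartite ones for $b\ge 8$.

*Keywords:* Prisoner's Dilemma; regular graphs; noise; percolation

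## 1. Introduction

A central question of evolutionary game theory is how far the structure of contacts can protect cooperators. The standard test case is the Prisoner's Dilemma in the form of Nowak and May (1992), with a single parameter $b>1$ for the temptation to defect, combined with the imitation rule of Szabó and Tőke (1998), with noise $K$. Unequal degrees are known to favor cooperation (Santos and Pacheco, 2005). Regular graphs remove this effect and isolate the role of topology.

Szabó et al. (2005) and Vukov et al. (2006) estimated the critical temptation for several regular graphs by simulations and cluster approximations. As $K\to0$ it tends to $3/2$ on the kagome lattice, but to 1 on the square lattice and on a lattice of cliques joined by single links. The review of Szabó and Fáth (2007) states the resulting conjecture: on a regular graph, cooperation survives the zero noise limit only if the overlapping triangles percolate. One of their own examples gives reason for doubt, since the body centered cubic lattice with $z=8$, listed as maintaining cooperation, is bipartite.

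Later analytical work has mainly treated weak selection, that is, large $K$ (Ohtsuki et al., 2006; Chen, 2013; Allen et al., 2017; for a survey see Wang et al., 2026). Evilsizor and Lanchier (2016) and Foxall and Lanchier (2017) obtained strong selection results on lattices for other update rules. Closest to our subject, Svoboda and Chatterjee (2024, 2025) designed networks on which cooperation provably spreads at high temptation. Those networks rely on unequal degrees. For regular graphs we know of no proof deciding the conjecture, and of no determination of the largest sustainable temptation.

Here we settle both questions. Section 2 states the results. Sections 3 and 4 give the constructions, and Sections 5 and 6 the bounds valid for all regular graphs. A percolation estimate is deferred to the Appendix. The general tools are borrowed: the counting of costs of unlikely moves (Freidlin and Wentzell, 1984), the comparison with oriented percolation (Durrett, 1984, 1995), $k$-cores (Seidman, 1983), and the densest subgraph functional (Goldberg, 1984). Hubs that communicate through poorer players also appear in the work of Svoboda and Chatterjee.

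## 2. The model and the main results

Each site $x$ of a connected $z$-regular graph holds a cooperator ($C$) or a defector ($D$). If $x$ has $m_x$ cooperating neighbors, its income is $U_x=m_x$ as a cooperator and $U_x=bm_x$ as a defector. At rate 1, site $x$ selects a random neighbor $y$ and copies it with probability

$$\frac1{1+\exp[(U_x-U_y)/K]}. \tag{1}$$

When the two strategies differ we call this a *move* of *cost* $U_x-U_y$. A move is *free* if its cost is not positive. Three facts will be used throughout.

- Along every $C$–$D$ edge at least one of the two moves is free.
- At the ends of such an edge the defector earns at least $b$, and the cooperator at most $z-1$.
- A move of cost $u\ge0$ is accepted with probability between $\frac12e^{-u/K}$ and $e^{-u/K}$.

Unless stated otherwise, $A,a,p$ are positive constants depending only on $b$ and $z$, and may change from line to line. The number of sites is $N$.

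A *chain* is a periodic graph made of finite cells $j\in\mathbb Z$, with edges only inside cells and between consecutive cells. We say that it *maintains cooperation* if the following hold for all sufficiently small $K$.

(a) If the initial strategies are independent, with any concentration $0<\rho<1$ of cooperators, then $\liminf_{t\to\infty}P(\text{a given cell contains both strategies at time }t)\ge1/2$.

(b) If the chain is closed into a ring of $L=12,18,24,\dots$ cells, there is an initial state from which both strategies persist until time $e^{aN/K}$, with probability at least $1-e^{-aN/K}$.

**Theorem 1.** *Let $b>1$ and $b^2/(b-1)\le\sqrt z-6$. Some $z$-regular chain maintains cooperation, although each of its triangles lies inside one of a family of disjoint sets of $z+1$ sites.*

**Theorem 2.** *Let $8\le b\le\sqrt z-5$. Some bipartite $z$-regular chain maintains cooperation.*

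**Theorem 3.** *Let $z\ge4$ and $b\ge\sqrt z+1/2$. Fix any finite connected $z$-regular graph and any initial state containing a defector. The probability that the cooperators are extinct at time $e^{z/K}$ tends to 1 as $K\to0$.*

**Theorem 4.** *Let $z\ge9$. Suppose that $b\ge5\sqrt z$, or that $b\ge\sqrt{8z}+3$ and $K\le K_0(b,z)$. On every finite connected $z$-regular graph with $N_C$ initial cooperators, the number $W_t$ of $C$–$D$ edges satisfies*

$$E\int_0^\infty W_t\,dt\le AN_C .$$

*In particular, the mean absorption time is at most $AN_C$. Cooperators take over with probability at most $e^{-a(N-N_C)}$. Here $A$ and $a$ depend only on $b,z,K$.*

Theorems 1 and 2 each refute the conjecture. To state the threshold, let $b^*(z)$ be the supremum of the temptations with the following property: for every $u$, on some finite connected $z$-regular graph and from some initial state, both strategies persist until time $e^{u/K}$ with probability tending to 1 as $K\to0$. Theorems 2 and 3 give

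$$\sqrt z-5\ \le\ b^*(z)\ \le\ \sqrt z+\tfrac12\qquad(z\ge169).$$

If the limit $N\to\infty$ is taken first, Theorems 2 and 4 place the threshold between $\sqrt z-5$ and $\sqrt{8z}+3$.

The square root has a simple origin. In a cluster that resists free moves, each member needs more than $b$ cooperating neighbors. Its last recruit therefore earned more than $b^2$ as a defector, and was won over by a cooperator earning less than $z$.

## 3. Cooperation without triangle percolation

The main obstacle to survival is that a defector inside a cooperative cluster becomes rich and can start an avalanche. We separate the clusters by valves, which let cooperation pass but stop such avalanches.

### 3.1. The connectivity structure

Under the hypothesis of Theorem 1, put

$$r=\lceil\sqrt z\rceil+2,\qquad J=\Big\lceil\frac{r+1-b}{b-1}\Big\rceil,\qquad q=\Big\lceil\frac{rb^2}{b-1}\Big\rceil,\qquad d=\lceil b\rceil,$$

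and let $h\ge z$ be a multiple of $2d$. The hypothesis gives $b<\sqrt z-7$ and $q<z-3\sqrt z-17$. Also $J<r/(b-1)$. Hence

$$b(J+1)-(J+r)\ge1,\qquad b(r+J)\le q,\qquad b(z-r)\ge z, \tag{2}$$

$$q+2r+5+b<z,\qquad b(d+1)\le z-1. \tag{3}$$

**Cores.** A *core* consists of a path of *hubs* $y_1,\dots,y_h$ and a path of *connectors* $w_1,\dots,w_M$, where $M=hq/d$. Divide the odd hubs into groups of $d$ and the odd connectors into groups of $q$. Pair the groups, and join every hub to every connector of its paired group, with $y_1$ adjacent to $w_1$. Do the same for even indices. The core is bipartite. Inside it, hubs have degree $q+1$ or $q+2$, and connectors have degree $d+1$ or $d+2$. We take a copy $H_j$ for each $j$.

**Gadgets.** The gadget $Q_k$ consists of $z-k$ *guards* and $k+1$ mutually nonadjacent *relays*. A guard is adjacent to all other sites of the gadget, so its degree is $z$. Each relay needs $k$ outside neighbors. A copy of $Q_r$ is a *valve*. A copy of $Q_1$ is a *pad*, whose two relays will be called *ports*. From now on "relay" refers to valves only.

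**Links.** Link $j$ consists of $h$ valves and $h$ single sites called *erasers*. It is wired as follows.

1. Every relay of valve $i$ is joined to $y_i$ in $H_j$ and to $y_i$ in $H_{j+1}$.
2. One relay of valve 1, the *igniter*, is joined to $2\lceil b/2\rceil$ further odd hubs of $H_j$. It then has fewer than $b+4\le r$ outside neighbors.
3. Eraser $i$ is joined to one relay in each of the valves $i+1,\dots,i+z-1\pmod h$ of link $j$, and to one relay of valve $i$ of link $j+1$.

By the last rule each valve receives $z$ edges from erasers. Since $r(r-2)\ge z$, we can spread them over $r$ relays other than the igniter, with at most $r-2$ on each.

Finally we raise all degrees to $z$ by attaching pads, each port being joined to one deficient site. The total deficit of $H_j$ is even, because $h$ and $M$ are even, and so is that of link $j$. Thus each pad can be attached either only to $H_j$ or only to link $j$. By (3), every hub receives more than $b$ ports.

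Cell $j$ consists of $H_j$, link $j$, and their pads. Guards have no outside neighbors, and the outside neighbors of a relay are mutually nonadjacent. As the cores are bipartite, every triangle lies inside a gadget. This is the topological assertion of Theorem 1.

### 3.2. Stability

We say that *block $j$ is good* if

- all sites of $H_j$ cooperate;
- each pad of $H_j$ either consists entirely of cooperators or has no cooperating guard;
- each valve of links $j-1$ and $j$ has at most $J$ cooperating guards.

Cell $j$ then contains both strategies, since $J<z-r$. Let $c=\min(1,b-1)$.

**Lemma 1.** *Only a move of cost at least $c$ can spoil a good block. Likewise, only such a move can raise the number of cooperating guards in any valve from $J$ to $J+1$.*

*Proof.* Consider a gadget $Q_k$ with $g$ cooperating guards and $n$ cooperators in all. A defecting guard earns $bn$. A cooperating guard earns $n-1$, so copying it costs at least 1. A cooperating relay or port earns at most $g+k$, and its presence means $n\ge g+1$. Copying it costs at least $b(g+1)-(g+k)$. This equals $b-1$ for a pad with $g=0$. By (2), it is at least 1 for a valve with $g=J$.

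A fully cooperating pad of $H_j$ has no defecting neighbor. The defecting neighbors of $H_j$ are therefore ports earning $b$, or relays earning at most $b(r+J)\le q$. Every site of $H_j$ earns at least $b+1$. The hubs, which alone are adjacent to relays, earn at least $q+1$. So the defection of a core site costs at least 1. ∎

Notice that no assumption was made on the neighboring cores or on the erasers.

### 3.3. Spreading

**Lemma 2.** *If a gadget contains a defector, free moves can turn all its guards into defectors.*

*Proof.* If all guards cooperate, a defecting relay or port earns at least $b(z-r)\ge z$, so a guard copies it freely. A defecting guard earns $bn>n-1$, so the remaining guards can copy it one by one. ∎

**Lemma 3.** *Suppose block $j$ is good. Whatever the state of the other sites, a sequence of at most $A$ free moves in cells $j$ and $j+1$ makes block $j+1$ good.*

*Proof.* Block $j$ stays good by Lemma 1. We use two operations.

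To *switch on* a defecting relay of link $j$, let it copy its hub in $H_j$. This is free, because the relay earns at most $q$.

To *isolate* a defector $x$ except for a set $F$, repeat the following while $x$ defects and has a cooperating neighbor $u\notin F$: perform a free move along the edge $xu$. In the end either $x$ cooperates, or all its cooperating neighbors lie in $F$. Only $x$ and its neighbors outside $F$ are changed.

*Step 1: the next link.* Take valve $i$ of link $j+1$, and let $e$ be eraser $i$ of link $j$. Suppose first that $e$ cooperates. For each relay $v$ of link $j$ adjacent to $e$, switch on all relays of its valve, and then let $v$ copy a defecting guard. This is free, as the guard earns $b(g+r+1)$ and $v$ at most $g+r$. These $z-1$ relays lie in different valves, so they all end up defecting. Now $e$ earns at most 1, and copies one of them freely.

With $e$ defecting, switch on its $z-1$ relays in link $j$. It then earns at least $b(z-1)$, so its neighbor in link $j+1$, if cooperating, copies it freely. Lemma 2 now clears the guards of valve $i$. Do this for every $i$. By Lemma 1, later free moves keep these valves within the bound $J$.

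*Step 2: the first hub.* If $y_1\in H_{j+1}$ defects, isolate it with $F=\emptyset$. If it still defects, switch on the igniter. The igniter earns more than $b$, while $y_1$ earns $b$. So $y_1$ copies it freely.

*Step 3: the rest of the core.* We convert $H_{j+1}$ in the order

$$y_1,\ w_1,\ y_2,\dots,y_h,\ w_2,\dots,w_M .$$

The *parent* of $w_1$ is $y_1$. The parent of any other site is its predecessor on its path. Let $x$ be the next site and $x'$ its parent. If $x$ defects, isolate it except for its earlier neighbors in the list. Suppose that it still defects. It then earns at most $2b$ if $x'$ is a hub, and at most $b(d+1)$ if $x'$ is a connector.

We now enrich $x'$. If it is a hub, switch on its relays in link $j$, of which there are at least $b$. If it is a connector, its $d\ge b$ hubs already cooperate. In either case $x'$ earns at least $b$.

Next, isolate each defecting port adjacent to $x'$ except for $x'$. A port that still defects earns $b$, and copies $x'$ freely. These operations change only the port and the guards of its pad. In the end a hub $x'$ earns at least $2b$, and a connector $x'$ earns $z-1$.

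No neighbor of $x$ has changed while $x'$ was enriched, because the edge $xx'$ lies in no triangle. By (3), $x$ copies $x'$ freely. No earlier site of the list has been changed.

*Step 4: the pads.* Apply Lemma 2 to each pad of $H_{j+1}$ that contains a defector. Block $j+1$ is now good. ∎

### 3.4. Long run behavior

We realize the dynamics as follows. Each ordered pair of neighbors $(x,y)$ has a Poisson clock of rate $1/z$. Each ring carries an independent mark $\xi$ with $P(\xi\ge u)=1/(1+e^{u/K})$. At the ring, $x$ copies $y$ if $U_x-U_y\le\xi$. Call a ring *rare* if $\xi\ge c$, and *ordinary* otherwise. The two kinds form independent Poisson processes.

Let $\Omega_j$ be the union of cells $j-2,\dots,j+3$. The costs of the moves in Lemma 3 depend only on the state of $\Omega_j$. In each time slot $[t,t+1)$ with $t\equiv j\pmod6$, block $j$ makes a *trial*. If the block is good at time $t$, the trial prescribes a sequence of moves given by Lemma 3. Otherwise it prescribes the empty sequence. The trial *matches* if the ordinary rings at the sites of $\Omega_j$ in this slot are exactly the prescribed ones, in order and with nonnegative marks.

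Given the past and all rare rings, a match has probability at least $p$, uniformly for $K\le1$. Using an auxiliary coin, we declare a match *successful* with just the probability that makes the conditional probability of success equal to $p$. Simultaneous trials use disjoint regions. The successes are therefore independent of each other, of the rare rings, and of the initial state.

Divide time into periods $[nT,(n+1)T)$ with $T=6\lceil e^{c/2K}\rceil$. Call $(j,n)$ *open* if, during period $n$, the region $\Omega_j$ has no rare ring and block $j$ has a successful trial. Otherwise call it *closed*. The following properties hold.

**(P1)** If block $j$ is good at time $nT$ and $(j,n)$ is open, then block $j$ is good throughout the period, and block $j+1$ is good at its end.

**(P2)** Openness is independent of the initial state. Different periods are independent and identically distributed. Within a period, indices at mutual distance at least 6 are independent.

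**(P3)** Each $(j,n)$ is closed with probability at most $\gamma=Ae^{-a/K}$.

Indeed, (P1) follows from Lemmas 1 and 3, and (P2) from the construction. For (P3), the probability in question is at most $|\Omega_j|Te^{-c/K}+(1-p)^{T/6}$. The Appendix shows that these properties imply (a) and (b). This proves Theorem 1.

## 4. Cooperation without triangles

The cliques in the valves capped the incomes of the relays. For large $b$ we can do without them. The relays are then made too poor to be copied freely, and cooperation crosses a link through one costly move. Spoiling a block will be more costly still.

### 4.1. The connectivity structure

Under the hypothesis of Theorem 2, put

$$r=\lfloor b\rfloor-4,\qquad \theta=b-r\in[4,5),\qquad d=\lfloor b\rfloor+8,\qquad q=\lceil b(r+1)\rceil+8,\qquad h=2d,$$

and build the cores as before.

A valve is now a complete bipartite graph with $z$ relays on one side and $z-r$ guards on the other. Link $j$ has an odd valve, an even valve, and one eraser for each. The $r$ outside neighbors of a relay are

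- one hub in $H_j$ and one in $H_{j+1}$, both of the parity of its valve;
- $r-3$ *partners* among the relays of the other valve, given by any $(r-3)$-regular bipartite graph;
- one eraser.

The hub edges are spread evenly, so that each hub has $\lfloor z/d\rfloor$ or $\lceil z/d\rceil$ relays in each adjacent link. Each eraser is joined to $z-1$ relays of its own valve, and to the remaining relay of the valve of the same parity in the next link.

A pad is now a complete bipartite graph with $z$ sites on each side and one edge deleted. The ends of that edge are its ports, and its other sites are its guards. The two color classes of a core have equal deficits, so we can attach the two ports of each pad to opposite classes. The resulting chain is $z$-regular and bipartite.

From $z\ge(b+5)^2$ we get $b(d+1)\le z-1$ and $\lfloor z/d\rfloor\ge b$. Moreover $q\le b^2-3b+9$ and $z-2z/d\ge b^2+8b+15$. Hence each hub has at least $z-(q+2)-2\lceil z/d\rceil>b$ ports. These are the inequalities needed in Step 3 above.

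### 4.2. Stability and spreading

Define good blocks as before, with $J=1$. In a good block a relay has at most $r+1$ cooperating neighbors. Thus the defection of a hub costs at least $q+1-b(r+1)\ge9$, and that of a connector at least $d+1-b>8$. The first cooperating guard in a pad of the core costs at least $b-1$. All three costs are at least $\theta+3$.

In any valve, the first cooperating guard costs at least $b-r=\theta$, and a second one at least $\theta-1$. So a good block can be spoiled only by a move of cost at least $\theta+3$, or by a second cooperating guard in a valve.

**Lemma 4.** *Let $\Gamma$ be an induced complete bipartite subgraph whose sites have at most $b-1$ outside neighbors each. If $\Gamma$ contains a defector, free moves can turn all of $\Gamma$ into defectors. The moves can be chosen independently of the outside state.*

*Proof.* Let the first and second sides hold $n\ge n'$ cooperators, with $n\ge1$. Suppose the second side has a defector. It earns at least $bn\ge n'+b-1$, so a cooperator of the first side copies it freely.

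Otherwise the second side consists of $n'\ge z-b+1$ cooperators, and the defector lies on the first side. It earns at least $b(z-b+1)\ge z$, so one of them copies it freely. Repeat until no cooperator is left. ∎

Lemma 3 remains true, except that one move may cost up to $\theta+2$. Its proof changes as follows.

In Step 1, first apply Lemma 4 to both valves of link $j$. An eraser of this link then earns at most 1 if it cooperates, and copies a relay freely. Switching on is still free. After its $z-1$ relays in link $j$ are switched on, the eraser is copied freely by its neighbor in link $j+1$, if that neighbor cooperates. Lemma 4 then clears that valve.

In Step 2, after isolating $y_1$, switch on one relay of link $j$ adjacent to it, together with the partners of that relay. The relay earns at least $r-2$ and $y_1$ earns $b$. Copying costs at most $\theta+2$.

Step 3 is unchanged. In Step 4, if all guards of a pad cooperate and a port defects, a guard first copies that port freely. Then Lemma 4 is applied to the guards. After Step 1, links $j$ and $j+1$ have no cooperating guards, and the later steps create none.

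### 4.3. Long run behavior

Now call a ring rare if its mark is at least $\theta+3$, or if it occurs at a valve guard and its mark is at least $\theta-1$. We use two kinds of trials, with successes defined by auxiliary coins as before.

In every even slot, each valve makes a *cleaning trial*. It prescribes the sequence of Lemma 4, or the empty sequence if the valve has no defector. It involves only the ordinary rings at the sites of that valve, and succeeds with probability $p$.

In the slots $t\equiv2j+1\pmod{12}$, block $j$ makes its *spreading trial* in $\Omega_j$. The costly move is required to have its mark in $[\theta+2,\theta+3)$. This trial succeeds with probability $pe^{-(\theta+2)/K}$.

As before, all successes are independent of each other, of the rare rings, and of the initial state.

Let $T=12\lceil e^{(\theta+5/2)/K}\rceil$. The *alarm times* of $(j,n)$ are the start of period $n$, and the times in that period when a valve guard in $\Omega_j$ has a ring with mark at least $\theta$. An alarm lasts until each of the six valves of links $j-1,j,j+1$ has completed a successful cleaning trial begun after it, or until the period ends. Call $(j,n)$ open if during the period

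1. no ring in $\Omega_j$ has a mark of at least $\theta+3$;
2. no further rare ring occurs in $\Omega_j$ while an alarm lasts;
3. block $j$ has a successful spreading trial, with no rare ring in $\Omega_j$ in its slot.

A single cooperating guard in a valve is either present at the start of the period or appears at an alarm time. A second one needs a rare ring. By condition 2, the first guard is removed before such a ring occurs. Together with conditions 1 and 3 and Section 4.2, this gives (P1). Property (P2) holds as before.

For (P3), condition 1 fails with probability at most $ATe^{-(\theta+3)/K}$. Alarms have bounded mean length, and rare rings occur at rate at most $Ae^{-(\theta-1)/K}$. So condition 2 fails with probability at most

$$A\,(1+Te^{-\theta/K})\,e^{-(\theta-1)/K}.$$

Considering the first successful spreading trial, condition 3 fails with probability at most

$$(1-pe^{-(\theta+2)/K})^{T/12}+Ae^{-(\theta-1)/K}.$$

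Since $2\theta-1\ge\theta+3$, the sum of the three bounds is at most $Ae^{-1/2K}$. The Appendix now gives Theorem 2.

## 5. Extinction in the zero noise limit

We turn to Theorem 3. In this section constants may depend on the graph, and "likely" means with probability tending to 1 as $K\to0$.

Let $S$ be the set of cooperators. Its *$k$-core* $S_k$ is the largest subset in which every site has at least $k$ neighbors. The loss of a cooperator cannot enlarge $S_k$. A new cooperator enlarges it only by belonging to the new $k$-core. Such a move costs at least $bk-(z-1)$.

We use two levels, $d=\lfloor b\rfloor+1$ and $k=\lceil2\sqrt z\rceil\le z$. Enlarging $S_d$ costs more than $b^2-z+1\ge\sqrt z+5/4$. Enlarging $S_k$ costs at least $z+1$.

**The lower level.** We claim that, from any state, a state with $S=S_k$ is likely to be visited within the time $T_1=e^{(\sqrt z+1/4)/K}$.

Suppose that $S\ne S_k$, so that a defector exists. A cooperator with a defecting neighbor and at most $b$ cooperating ones can be removed freely. Repeating this reduces $S$ to $S_d$. (If $d>z$, it reduces $S$ to the empty set.) Either the resulting set equals its own $k$-core, or it contains a site with at most $k-1<z$ cooperating neighbors. Removing such a site costs at most $k-1-b<\sqrt z$, and lowers $|S_d|$.

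Thus, in each unit of time, the conditional probability of reaching the target or lowering $|S_d|$ is at least $pe^{-\sqrt z/K}$. Since $T_1e^{-\sqrt z/K}\to\infty$, it is likely that the target is reached or that $|S_d|$ is lowered more than $N$ times. The latter requires $S_d$ to grow, which has probability at most $NT_1e^{-(\sqrt z+5/4)/K}\to0$. This proves the claim.

**The upper level.** In a nonabsorbing state with $S=S_k$, some cooperator has a defecting neighbor. Its removal costs at most $z-1-b$ and lowers $|S_k|$. By the claim, every window of length $T_1+1$ brings absorption or a decrease of $|S_k|$ with conditional probability at least $p\min\{1,e^{-(z-1-b)/K}\}$.

The product of this probability and the number of windows before time $e^{z/K}$ diverges. Meanwhile $S_k$ grows with probability at most $Ne^{-1/K}$. As $|S_k|$ can fall at most $N$ times without growing, absorption by time $e^{z/K}$ is likely. Reaching the state of all cooperators would enlarge $S_k$. Hence the likely final state is that of all defectors, which proves Theorem 3.

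## 6. Extinction at arbitrary noise

Theorem 4 requires estimates uniform in the graph. In this section constants may depend on $K$.

For a $C$–$D$ edge, let $n$ and $m\ge1$ be the numbers of cooperating neighbors of its cooperator and of its defector. Along this edge a cooperator is gained at rate $\beta/z$ and lost at rate $\delta/z$, where

$$\beta=\frac1{1+e^{(bm-n)/K}},\qquad \delta=1-\beta .$$

Let $\mathcal L$ be the generator, and let $e(S)$ count the edges inside $S$. We shall find a function $\Phi(S)$ with $\Phi(\emptyset)=0$, whose increment on adding a site lies between two positive constants, and for which

$$z\mathcal L\Phi\le-\eta W \tag{4}$$

with a constant $\eta>0$.

This suffices. Dynkin's formula gives $E\int_0^\infty W_t\,dt\le z\Phi(S_0)/\eta\le AN_C$, and $W_t\ge1$ until absorption. The total jump rate is $W/z$ and the jumps of $\Phi$ are bounded. Hence $e^{\kappa\Phi}$ is a supermartingale for a small constant $\kappa>0$. Optional stopping bounds the probability of takeover by $e^{-a(N-N_C)}$.

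### 6.1. High noise

Suppose that $K\ge z/\ln b$. Take

$$\Phi=\lambda|S|+e(S),\qquad \lambda=\frac z{e^{z/K}-1}.$$

By convexity, $e^{n/K}\le1+n/\lambda$ for $0\le n\le z$. One edge therefore contributes to $z\mathcal L\Phi$ the amount

$$\beta(\lambda+m)-\delta(\lambda+n)=\delta(\lambda+n)\Big[e^{(n-bm)/K}\frac{\lambda+m}{\lambda+n}-1\Big]\le\delta(\lambda+n)\Big[e^{-m(b/K-1/\lambda)}-1\Big].$$

For $u=z/K\le\ln b$ we have $e^u-1<ue^u\le ub$, which means $1/\lambda<b/K$. Each contribution is thus below a negative constant, and (4) holds.

### 6.2. Low noise

Now dense clusters can last for a long time, and we must account for them separately. For a positive integer $\alpha$ define

$$X(S)=\max_{Y\subseteq S}\,\big[e(Y)-\alpha|Y|\big].$$

The function $e$ is supermodular, so the intersection of two maximizers is a maximizer. Let $Y$ be the smallest one, and put $R=S\setminus Y$. Three properties follow.

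(i) Adding a site with $m$ neighbors in $S$ raises $X$ by at most $(m-\alpha)^+$.

(ii) Removing a site never raises $X$. Removing a site of $Y$ lowers it by at least 1, since every maximizer contains $Y$.

(iii) At most $\alpha|R|$ edges of $S$ meet $R$, since $e(S)-\alpha|S|\le e(Y)-\alpha|Y|$. Hence $\sum_{x\in R}m_x\le2\alpha|R|$.

Write $W=W_Y+W_R$ according to the position of the cooperating end. The sequences $m_x$ and $z-m_x$ are oppositely ordered. So (iii) and Chebyshev's sum inequality give

$$\sum_{x\in R}m_x(z-m_x)\le2\alpha W_R. \tag{5}$$

Put $\sigma=\tanh(b/2K)$. For every edge,

$$\beta-\delta\le\tanh\frac{n-b}{2K}\le\sigma\Big(\frac{2n}b-1\Big).$$

The second inequality follows from the concavity of $\tanh$ on the positive axis. The middle term is at most $-\sigma(b-n)/b$ for $n\le b$, and at most $\sigma n/b$ for $n\ge b$. Summing over the edges and using (5), we obtain

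$$z\mathcal L|S|\le-\sigma\Big(1-\frac{4\alpha}b\Big)W+\frac{2\sigma z}b\,W_Y. \tag{6}$$

Next, $\beta\le e^{(z-bm)/K}$ and $\delta\ge\frac12e^{-z/K}$. Also $ue^{-bu/K}\le K/b$ for $u\ge0$. By (i) and (ii),

$$z\mathcal LX\le\frac Kb\,e^{(z-b\alpha)/K}\,W-\frac12e^{-z/K}\,W_Y. \tag{7}$$

Choose $\Phi=|S|+(4\sigma z/b)\,e^{z/K}X$. The terms in $W_Y$ cancel, leaving

$$z\mathcal L\Phi\le-\sigma W\Big[1-\frac{4\alpha}b-\frac{4zK}{b^2}\,e^{(2z-b\alpha)/K}\Big]. \tag{8}$$

Suppose that $b\ge5\sqrt z\ge15$ and $K\le z/\ln b$. Take $\alpha=\lceil4z/b\rceil$. Then $4\alpha/b\le16/25+4/15<0.91$. The last term in the bracket is at most $4z^2/(b^4\ln b)<0.01$. So (4) holds, and together with Section 6.1 this covers every $K$.

If instead $b\ge\sqrt{8z}+3$, take $\alpha=\lfloor2z/b\rfloor+1$. Then $4\alpha/b\le8z/b^2+4/b<1$, and the last term vanishes as $K\to0$. This completes the proof of Theorem 4.

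## 7. Conclusions and outlook

Equal degrees put no absolute limit on the temptation that cooperators can withstand. The limit is $\sqrt z$ up to an additive constant when the noise vanishes first, and no choice of noise raises its order. Triangles need not percolate, and for $b\ge8$ they need not exist. What our examples share is that dense cooperative clusters can be rebuilt more cheaply than they can be destroyed.

The results have clear limits. The graphs are designed, they need $z\ge100$, and the guaranteed concentration of cooperators is only of order $z^{-2}$, though independent of $K$. The conjecture is not decided here for $z=4$ or for graphs whose sites are all equivalent. When $N\to\infty$ is taken before $K\to0$, we have determined the order of the threshold but not its constant, which lies between 1 and $\sqrt8$.

## Appendix. The comparison with oriented percolation

We deduce (a) and (b) from (P1)–(P3) by the contour method (Durrett, 1984).

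Draw $(j,n)$ as the diamond $|u|+|v|\le1$ centered at $(2j-n,n)$. It shares its two upper sides with its successors $(j,n+1)$ and $(j+1,n+1)$. By (P1), goodness passes from an open site to both successors.

Among any $k$ sites, at least $k/6$ have the same residue of $j$ modulo 6 and are independent. Hence all $k$ are closed with probability at most $\gamma^{k/6}$. There are at most $4\cdot3^{\ell-1}$ contours of $\ell$ diamond sides starting from a given corner.

**The infinite chain.** Extend the periods to negative $n$ by independent copies. Let $B_k$ be the set of indices $i$ for which a path of successors leads from $(i,n-k)$ to $(j,n)$, with all its sites but the last open. The law of the sequence $(B_k)$ does not depend on $n$.

If some $B_k$ is empty, these sites form a finite cluster. Its outer contour passes through the top corner of $(j,n)$. Half of the $\ell$ sides of the contour are lower sides of cluster sites, and across each of them lies a closed site. A closed site accounts for at most two such sides. Therefore

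$$P(\text{some }B_k\text{ is empty})\le\sum_{\ell\ge4}4\cdot3^{\ell-1}\gamma^{\ell/24},$$

which tends to 0 with $K$.

On the complementary event, $|B_k|\to\infty$ almost surely. Indeed, a large enough mark in $H_i$ during a period closes index $i$, and such events are independent. So whenever $|B_k|$ is below a given bound, $B_{k+1}$ is empty with conditional probability bounded away from zero.

Initially each block is good with a fixed positive probability. Blocks of equal parity are independent, and all are independent of $B_n$. If $B_n$ contains an initially good block, then block $j$ is good at time $nT$. The lower limit of the probability of this event is thus at least the probability that no $B_k$ is empty. Subtracting $\gamma$ covers the intermediate times, by (P1). This gives (a).

**The ring.** Start with all blocks good. Call a site *wet* if $n\le0$, or if it is the successor of an open wet site. Wet sites with $n\ge0$ correspond to good blocks.

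If no site of level $n$ is wet, the wet region has a boundary contour winding around the cylinder, of some length $\ell\ge2L$. Traverse it with the wet region on the right. At least half of its steps then go rightwards. Each such step is an upper side of a wet site with a successor that is not wet, and this wet site is closed. So the contour specifies at least $\ell/4$ closed sites.

For a suitable $a$ and small $K$, (P3) gives $3\gamma^{1/24}\le e^{-2a/K}$. The probability that no block is good at time $nT$ is then at most

$$AnL\sum_{\ell\ge2L}\big(3\gamma^{1/24}\big)^\ell\le AnL\,e^{-4aL/K}.$$

Take $n=\lceil e^{aL/K}\rceil$. For small $K$ the bound is at most $e^{-aL/K}$. Since homogeneous states are absorbing and $N$ is proportional to $L$, this gives (b).
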